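\documentclass[a4paper,11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}{\mathrm{Im}\,}
\newcommand{\rp}{\mathrm{Re}\,}
\newcommand{\ti}{\tilde}
\newcommand{\QED}{\hfill $\blacksquare$\medskip}
\newcommand{\parag}[1]{\medskip\noindent{\bfseries #1}}

\title{\Large Height profiles of parabolic arcs and the
non-universality of baby multicorns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To each parabolic arc of a multicorn we attach a continuous function, its
\textit{height profile}. It records where on the arc the Misiurewicz
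parameters with a given angle accumulate. We show that the way this function
orders any interval of angles determines the arc up to rotation. It follows
that two baby multicorns admit a homeomorphism respecting their Misiurewicz
parameters only if one is a rotation of the other. This proves a conjecture
of Inou and Mukherjee in every degree, and in a stronger form.
\end{abstract}

\section{Introduction}
By the theory of Douady and Hubbard \cite{DH}, straightening identifies every
baby Mandelbrot set with the whole Mandelbrot set. The antiholomorphic family
$$
f_c(z)=\bar z^{\,d}+c \qquad (d\ge 2)
$$
looks similar at first sight. Its connectedness locus $\M^*_d$ is the
\textit{multicorn} (the \textit{Tricorn} if $d=2$, see \cite{Mi}). Each
hyperbolic component $H$ of odd period $k$ lies in a \textit{baby multicorn}
$\M(H)$. For $c\in\M(H)$ the map $f_c^k$ has an anti-polynomial-like
restriction $F_c$ of degree $d$ with connected Julia set, and this defines a
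straightening map $\chi_H:\M(H)\to\M_d^*$. For $k=1$ we have $\M(H)=\M_d^*$.

Inou and Mukherjee \cite{IM1} proved that $\chi_H$ is discontinuous when $d$
is even and $k>1$. They conjectured that baby multicorns are also dynamically
different \textit{from one another}: except for the symmetries of $\M_d^*$,
matching hybrid classes never gives a homeomorphism between two of them. The
purpose of this paper is to prove this conjecture for all $d\ge2$.

\parag{Combinatorial maps.}
Let $H$ and $\ti H$ be components of odd periods. A tilde will always mark
the objects belonging to $\ti H$. We call a map
$\Theta:\M(H)\to\M(\ti H)$ \textit{combinatorial} if $F_c$ and
$\ti F_{\Theta(c)}$ are hybrid equivalent for every Misiurewicz parameter
$c\in\M(H)$. Nothing is required at other parameters. If $\omega^{d+1}=1$,
then $z\mapsto\omega z$ conjugates $f_c$ to $f_{\omega c}$, so
$c\mapsto\omega c$ is a combinatorial homeomorphism from $\M(H)$ onto
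$\M(\omega H)$. We then call $\omega H$ a \textit{rotation} of $H$.

\begin{thm}[Non-universality]\label{thm_1}
There is a combinatorial homeomorphism $\M(H)\to\M(\ti H)$ if and only if
$\ti H$ is a rotation of $H$.
\end{thm}

The obstruction is local. Recall that $\partial H$ consists of $d+1$
\textit{parabolic arcs} and $d+1$ cusps.

\begin{thm}[Dense discontinuity]\label{thm_2}
Every parabolic arc $\cC\subset\partial H$ contains a non-degenerate compact
subarc $\Sigma$ with the following property. Suppose that $\ti H$ is not a
rotation of $H$, and that $\Theta:\M(H)\to\M(\ti H)$ is combinatorial and
injective on $\cC$. Then the points of discontinuity of $\Theta$ are dense in
$\Sigma$.
\end{thm}

Distinct points of a parabolic arc are not hybrid equivalent. Hence a map
which preserves all hybrid classes is injective on $\cC$, and we obtain:

\begin{cor}\label{cor_1}
The map $\chi_{\ti H}^{-1}\circ\chi_H$ is not a homeomorphism from $\M(H)$
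onto $\M(\ti H)$ unless $\ti H$ is a rotation of $H$. For every $d\ge 2$ and
every odd period $k>1$, the map $\chi_H$ is discontinuous on a dense subset of
a subarc of each parabolic arc of $\partial H$.
\end{cor}

\parag{Addresses and the height profile.}
Our labeling of points resembles that of Kawahira \cite{Ka}. He tessellates the
interior of a parabolic quadratic Julia set and gives each tile an address:
an angle, which comes from the boundary, and a level and a signature, which
come from the linearizing coordinate. Nearby maps are then compared address
by address, and the convergence of linearizing coordinates controls the limit.

For an antiholomorphic return map the signature refines to a real number, the
\textit{\'Ecalle height}. A parabolic arc $\cC=\{c(h)\}_{h\in\R}$ is
parametrized by the height $h$ of the critical point. After a perturbation,
the critical orbit can leave the basin and land on the boundary point of angle
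$t$. We match the height it leaves with against the angle it lands on.

\begin{thm}[Height profile]\label{thm_3}
Each parabolic arc $\cC\subset\partial H$ has a continuous function
$E:\R-\{0\}\to\R$ with the following properties. Here $\cT\subset\R$ is a
dense set depending only on $d$.
\begin{enumerate}[\rm (1)]
\item $E(t)$ is the unique $h$ such that, for the parameter $c(h)$, the point
of angle $t$ has height $h$. We have $E(d^2t)=E(t)$, and $E$ is not constant
on any interval.
\item For $t\in\cT$ there are Misiurewicz parameters $c_j\in\M(H)$ with
$c_j\to c(E(t))$ and the following property. If $\ti c_j\to\ti c_*$ in
$\M(\ti H)$ and $\ti F_{\ti c_j}$ is hybrid equivalent to $F_{c_j}$, then
$\ti c_*$ lies on a parabolic arc of $\partial\ti H$ and equals
$\ti c(\ti E(t))$.
\item If the profile $\ti E$ of an arc $\ti\cC$ is a monotone function of $E$
on some open interval, then $\ti\cC=\omega\cC$ with $\omega^{d+1}=1$.
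\end{enumerate}
\end{thm}

Property (1) is proved in Section \ref{sec_2}, property (2) in Section
\ref{sec_3}, and property (3) in Sections \ref{sec_4} and \ref{sec_5}.
Theorems \ref{thm_1} and \ref{thm_2} are deduced at the end of Section
\ref{sec_5}. The results quoted from the literature are stated in the
Appendix.

\parag{Notes.}
\begin{enumerate}
\item Hubbard and Schleicher \cite{HS} observed that parabolic implosion
preserves \'Ecalle heights, and used this to prove that multicorns are not
path connected. The discontinuity theorems of \cite{IM1}, and of \cite{IM2}
for real cubic polynomials, compare a landing umbilical cord with one that
does not land. We use no umbilical cords. This is why we can treat odd $d$,
all arcs, and two arbitrary baby multicorns.

\item In the holomorphic setting, Epstein (unpublished, see \cite{In2}) and
Inou \cite{In2} proved discontinuity of straightening by deriving an analytic
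conjugacy from continuity. Inou does so by sending a critical orbit to a
repelling cycle. These arguments use two independent critical orbits. Here
there is only one, and at a given parameter it sees only one horizontal line
in the repelling cylinder. Recovering the dynamics from this information is
the main new step.

\item Proposition \ref{prop_contract} is an instance of the contraction
principle of Thurston and Epstein. Step 2 of Section \ref{sec_4} follows a
classical argument with Poincar\'e functions (compare \cite{EvS}), and Step 4
is a variant of the rigidity theorem of Shub and Sullivan \cite{SS}. The use of
\cite{In1} to pass from a local conjugacy to a global one follows
\cite{In2,IM1}.

\item Composing with $c\mapsto\bar c$ gives the corresponding statements for
maps which reverse the combinatorics. We make no claim about homeomorphisms
that are unrelated to the dynamics.
\end{enumerate}

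\section{Addresses and the height profile}\label{sec_2}
In this section we fix a parabolic arc $\cC\subset\partial H$ of odd period
$k$ and construct its profile. Set $D:=d^2$.

\subsection{Angles and heights}
For $c\in\cC$, set $F:=f_c^k$ and $P:=F^2$. Thus $P$ is a polynomial. Let $B$
be the Fatou component containing $0$. Its closure is the filled Julia set of
$F_c$, and $J:=\partial B$ is a Jordan curve without critical points of $P$.
There is a unique parabolic fixed point $\beta\in J$, at which $P$ has one
petal. All other periodic points in $J$ are repelling.

\parag{Angles.}
Let $\gamma:\R/\Z\to J$ be the unique counterclockwise homeomorphism with
$$
\gamma(0)=\beta, \qquad F(\gamma(t))=\gamma(-dt).
$$
We also regard $\gamma$ as a periodic function on $\R$. The curve $J$ has a
cusp at $\beta$, where $B$ fills the angle $2\pi$. It also has a cusp at each
preimage of $\beta$ in $J$, and these are dense in $J$. Therefore
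\begin{equation}\label{eq_rough}
\text{no subarc of $J$ is contained in a smooth curve.}
\end{equation}

\parag{Heights.}
Let $\Phi:B\to\C$ be the attracting Fatou coordinate and $\Psi:\C\to\C$ the
repelling Fatou parametrization at $\beta$, normalized by
$$
\Phi(F(z))=\overline{\Phi(z)}+1/2,\qquad F(\Psi(w))=\Psi(\bar w+1/2).
$$
They are unique up to real translations, so imaginary parts are well defined.
We call them \textit{heights}. We write $c=c(h)$ if $\ip\Phi(0)=h$.

The map $\Psi$ is univalent on a left half plane, whose image contains
$\gamma(t)$ for small $t\ne0$. Let $w(t)$ be the corresponding preimage, and
extend it to $\R-\{0\}$ by $w(Dt)=w(t)+1$. Then
$$
\Psi(w(t))=\gamma(t),\qquad \Psi'(w(t))\neq0,\qquad
w(-dt)=\overline{w(t)}+1/2 .
$$
Let $y(t,h)$ be the height $\ip w(t)$ for the parameter $c(h)$.

\subsection{Existence and uniqueness of the profile}
\begin{prop}[Contraction]\label{prop_contract}
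The functions $y$ and $\partial y/\partial h$ exist and are continuous on
$(\R-\{0\})\times\R$. If $y(t,h)=h$, then
$|\partial y/\partial h\,(t,h)|<1$.
\end{prop}

\parag{Proof.}
Fix $h_0$. By $w\mapsto e^{2\pi iw}$ we identify both the attracting and the
repelling cylinder of $c(h_0)$ with $\C^*$. On both, $F$ induces
$\sigma(z)=-1/\bar z$.

Let $\mu$ be a $\sigma$-invariant Beltrami coefficient with $|\mu|\le1$. For
small real $s$, let $\phi_s$ be a quasiconformal map with coefficient $s\mu$
fixing $0$ and $\infty$. In the deformed cylinder, a point $a\in\C^*$ has
height
$$
-\frac1{4\pi}\log\left|\frac{\phi_s(a)}{\phi_s(\sigma a)}\right| .
$$
By the Ahlfors--Bers theorem \cite{Ah}, this function is real analytic in
$s$, and it and its $s$-derivative are continuous in $(s,a)$. Its derivative
at $s=0$ is
\begin{equation}\label{eq_var}
\rp\iint_\C\mu\, Q_a,\qquad\text{where}\quad
Q_a(z):=\frac1{4\pi^2}\,\frac{a-\sigma a}{z(z-a)(z-\sigma a)} .
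\end{equation}
The $L^1$ norm $\|Q_a\|$ depends only on $|a|$. A direct computation shows
that $\overline{Q_a}/|Q_a|$ is a $\sigma$-invariant Beltrami coefficient.

Take $a=e^{2\pi i\Phi(0)}$ and $\mu=\overline{Q_a}/|Q_a|$ on the attracting
cylinder. Pull $\mu$ back to $B$, spread it over the parabolic basin by
$f_{c(h_0)}$, and extend it by zero. Integrating $s$ times this invariant
coefficient gives a continuous path of quasiconformally conjugate maps
$f_{c(h(s))}$ in $\cC$. The conjugacies preserve angles, and
$h'(0)=\|Q_a\|>0$ by \eqref{eq_var}. Hence $s$ is a local analytic coordinate
for $h$.

On the repelling cylinder the conjugacies have coefficient $s\hat\mu$. Here
$\hat\mu$ is $\sigma$-invariant, $|\hat\mu|\le1$, and $\hat\mu$ vanishes on the
projection of the basin of infinity, which is open and non-empty. The
discussion above, applied to $b=e^{2\pi iw(t)}$, gives the asserted
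regularity. If $y(t,h_0)=h_0$, then $|b|=|a|$, and so
$$
\left|\frac{d}{ds}\,y(t,h(s))\Big|_{s=0}\right|
\le\iint|\hat\mu|\,|Q_b|<\|Q_b\|=\|Q_a\|=h'(0).
$$
\QED

\begin{lem}\label{lem_ends}
If $|h|$ is large enough, then $|y(t,h)|<|h|$ for all $t$.
\end{lem}

\parag{Proof.}
Let $\iota(h)\in\R$ be the fixed point index of $P$ at $\beta$. In the
coordinate $Z$ at infinity in which $P(Z)=Z+1+(1-\iota)/Z+\cdots$, the two
Fatou coordinates are $Z-(1-\iota)\log(\pm Z)+\mathrm{const}+o(1)$. The horn
map $\Phi\circ\Psi$ commutes with $w\mapsto\bar w+1/2$, so the two constants
have the same imaginary part. Thus
$$
\ip\big(\Phi\circ\Psi(w)-w\big)\longrightarrow\pi(\iota-1)
\qquad(\ip w\to+\infty).
$$
The horn map is a ramified covering whose critical values have heights
$\pm h$ (Appendix A.1). Hence its inverse branch at the upper end is univalent
on the half cylinder $\{\ip w>|h|\}$. The image of this branch contains no
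$w(t)$, since $\Psi$ sends it into the Fatou set. The Koebe $1/4$ theorem in
the coordinate $e^{2\pi iw}$ now gives
$$
y(t,h)\le|h|-\pi(\iota(h)-1)+\frac{\log4}{2\pi}.
$$
The same bound holds for $-y(t,h)=y(-dt,h)$. Finally $\iota(h)\to+\infty$ as
$|h|\to\infty$, by Appendix A.1. \QED

\parag{The profile.}
By Lemma \ref{lem_ends}, the function $h\mapsto y(t,h)-h$ is positive near
$-\infty$ and negative near $+\infty$. By Proposition \ref{prop_contract}, its
derivative is negative at each zero. So it has exactly one zero $E(t)$, and it
changes sign there. It follows that $E$ is continuous. Clearly $E(Dt)=E(t)$.

\subsection{Magnifying the profile}
Set $\theta:=1/(d+1)$. The point $\gamma(\theta)$ is fixed by the
antiholomorphic map $F$, so its multiplier $\Lambda$ under $P$ is
\textit{real} and larger than $1$. Let $L:\C\to\C$ be the Poincar\'e function:
$$
L(0)=\gamma(\theta),\qquad L'(0)=1,\qquad L(\Lambda z)=P(L(z)).
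$$
For small $s$, let $\xi(s)$ be the preimage of $\gamma(\theta+s)$ near $0$.
Extend $\xi$ to $\R$ by $\xi(Ds)=\Lambda\xi(s)$. Then $\xi:\R\to\C$ is
continuous and injective, and
$$
L(\xi(s))=\gamma(\theta+s),\qquad L'(\xi(s))\ne0 .
$$
By \eqref{eq_rough}, no subarc of $\xi$ lies in a smooth curve. We define the
dense set
$$
\cT:=\{t\in\R:\ D^jt\equiv\theta \bmod 1\text{ for some }j\ge0\}.
$$

\begin{prop}\label{prop_zoom}
Let $t_0\in\cT$, and let $\xi$ and $\Lambda$ be those of the parameter
$c(E(t_0))$. There is $A\in\C^*$ such that for every $s\in\R$,
$$
\Lambda^m\big(E(t_0+s/D^m)-E(t_0)\big)\longrightarrow\ip(A\,\xi(s))
\qquad(m\to\infty).
$$
\end{prop}

\parag{Proof.}
Set $h_0:=E(t_0)$. Apply the mean value theorem to $h\mapsto y(t,h)-h$ between
$h_0$ and $E(t)$. As $t\to t_0$ we obtain
$$
E(t)-h_0=(\kappa+o(1))\,\ip\big(w(t)-w(t_0)\big),\qquad
\kappa:=\Big(1-\frac{\partial y}{\partial h}(t_0,h_0)\Big)^{-1}>0,
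$$
where $w$ is taken at $c(h_0)$. If $D^jt_0\equiv\theta$, then
$\Psi(w(t_0+s)+j)=L(\Lambda^j\xi(s))$. Hence $w(t_0+s)=G(\xi(s))$ for small
$s$, with $G$ univalent near $0$. Since $\xi(s/D^m)=\Lambda^{-m}\xi(s)$, the
statement holds with $A=\kappa G'(0)$. \QED

As $\xi$ does not lie in a line, $E$ is not constant near any point of $\cT$.
This completes the proof of Theorem \ref{thm_3}(1).

\section{Misiurewicz parameters near the arc}\label{sec_3}
In this section we prove Theorem \ref{thm_3}(2). Fix $t\in\cT$ and set
$c_*:=c(E(t))$. We write $P_c:=f_c^{2k}$. For $c$ near $c_*$ we use the height
$\hat h(c)$, the phase $\tau(c)$ and the parametrization $\Psi_c$ of
Proposition \ref{prop_transit}. Objects without subscript belong to $c_*$.

\begin{prop}\label{prop_mis}
There are Misiurewicz parameters $c_j\in\M(H)$ and integers $n_j\to\infty$
such that $c_j\to c_*$ and
\begin{equation}\label{eq_phase}
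n_j-\tau(c_j)+i\hat h(c_j)\longrightarrow w(t).
\end{equation}
\end{prop}

\parag{Proof.}
The point $\gamma(t)$ lands on a repelling fixed point without meeting a
critical point. It therefore has a continuation $x(c)$ near $c_*$, whose
finite orbit lies in the domain of $F_c$. Since $\Psi'(w(t))\neq0$, there is a
continuous function $W(c)$, defined for $c\notin H$ near $c_*$, with
$\Psi_c(W(c))=x(c)$ and $W(c_*)=w(t)$. On the arc we have
$\ip W(c(h))=y(t,h)$.

Take $h_1<E(t)<h_2$ close to $E(t)$. Since $\partial H$ is a Jordan curve,
there is a continuous family $c(h,s)$, $(h,s)\in[h_1,h_2]\times[0,\epsilon]$,
with $c(h,0)=c(h)$ and $c(h,s)\notin\overline H$ for $s>0$. Consider
$$
Z_n(h,s):=n-\tau(c)+i\hat h(c)-W(c),\qquad c=c(h,s),\ s>0 .
$$
As $s\to0$, its imaginary part tends to $h-y(t,h)$. So if $\epsilon$ is small,
then $\ip Z_n<0$ for $h=h_1$ and $\ip Z_n>0$ for $h=h_2$. For large $n$ we have
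$\rp Z_n>0$ on $s=\epsilon$. For this $n$ we have $\rp Z_n<0$ on
$s=\epsilon'$ if $\epsilon'$ is small enough, because $\tau\to+\infty$. By the
Poincar\'e--Miranda theorem, $Z_n$ has a zero in
$[h_1,h_2]\times[\epsilon',\epsilon]$.

Shrinking the rectangle, we get $c_j\to c_*$ and $n_j\to\infty$ which satisfy
\eqref{eq_phase} and $P_{c_j}^{n_j}(0)=x(c_j)$. Thus $c_j$ is a Misiurewicz
parameter.

It remains to check that the critical orbit stays in the domain of $F_{c_j}$.
Let $0\le m_j\le n_j$. After passing to a subsequence, there are three cases.
If $m_j$ is constant, then $P_{c_j}^{m_j}(0)$ tends to a point of $B$. For the
other two cases, Proposition \ref{prop_transit} gives
\begin{equation}\label{eq_limits}
P_{c_j}^{m_j}(0)\longrightarrow
\begin{cases}
\Psi(w(t)-l)=\gamma(t/D^l) & \text{if } n_j-m_j=l \text{ is constant},\\
\beta & \text{if } m_j\to\infty \text{ and } n_j-m_j\to\infty .
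\end{cases}
\end{equation}
So up to time $n_j$ the $P_{c_j}$-orbit of $0$ is uniformly close to
$\overline B$, and so is its image under $F_{c_j}$. Afterwards it is the orbit
of $x(c_j)$. Hence $c_j\in\M(H)$ for large $j$. \QED

\begin{prop}\label{prop_transfer}
Let $c_j$ be as above. Suppose that $\ti c_j\to\ti c_*$ in $\M(\ti H)$ and
that $\ti F_{\ti c_j}$ is hybrid equivalent to $F_{c_j}$. Then $\ti c_*$ lies on
a parabolic arc of $\partial\ti H$, and its height is $\ti E(t)$.
\end{prop}

\parag{Proof.}
By Proposition \ref{prop_compact}, we may assume that hybrid conjugacies
$\psi_j$ converge uniformly near $\overline B$ to a quasiconformal conjugacy
$\psi$ from $F_{c_*}$ to $\ti F_{\ti c_*}$. So $\ti F_{\ti c_*}$ has a parabolic
fixed point $\ti\beta=\psi(\beta)$ with one petal. Hence $\ti c_*$ lies on a
parabolic arc of $\partial\ti H$. Let $h_*$ be its height. By uniqueness of
angles, $\psi\circ\gamma=\ti\gamma$.

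The parameters $\ti c_j$ are Misiurewicz, so they are outside the closure of
$\ti H$, and Proposition \ref{prop_transit} applies to them. Write
$\ti\tau_j$ for their phases and $\ti P_j$ for the corresponding polynomials.
For all $m$ we have
\begin{equation}\label{eq_conj}
\ti P_j^{\,m}(0)=\psi_j\big(P^m_{c_j}(0)\big).
\end{equation}

We claim that $n_j-\ti\tau_j$ is bounded. If it tends to $-\infty$ along a
subsequence, then $\ti P_j^{\,n_j}(0)\to\ti\beta$. But by \eqref{eq_limits} and
\eqref{eq_conj} the limit is $\ti\gamma(t)\ne\ti\beta$. Suppose that it tends
to $+\infty$. Put $m_j:=\lfloor\ti\tau_j\rfloor-l$ with $l$ large and fixed.
Along a subsequence, $\ti P_j^{\,m_j}(0)$ tends to a point of the repelling
petal, which is not $\ti\beta$. But $m_j\to\infty$ and $n_j-m_j\to\infty$, so by
\eqref{eq_limits} and \eqref{eq_conj} the limit is $\ti\beta$. This proves the
claim.

We may now assume that $n_j-\ti\tau_j+ih_*\to w_*$. For every $l\ge0$,
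$$
\ti\Psi(w_*-l)=\lim_{j\to\infty}\ti P_j^{\,n_j-l}(0)
=\ti\gamma(t/D^l)=\ti\Psi(\ti w(t)-l).
$$
Since $\ti\Psi$ is univalent on a left half plane, $w_*=\ti w(t)$. Taking
imaginary parts, we get $\ti y(t,h_*)=h_*$. That is, $h_*=\ti E(t)$. \QED

\section{From the profile to a conformal conjugacy}\label{sec_4}
In this section we show that the order in which $E$ arranges the angles
determines the conformal class of the renormalization.

\begin{thm}\label{thm_conformal}
Suppose that $\ti E$ is a monotone function of $E$ on an open interval $I$.
Let $t_0\in I\cap\cT$, and consider the parameters $c=c(E(t_0))$ and
$\ti c=\ti c(\ti E(t_0))$. Then $\psi:=\ti\gamma\circ\gamma^{-1}:J\to\ti J$
extends to a conformal conjugacy $\Xi$ from $P$ to $\ti P$ between
neighborhoods of the closures of $B$ and $\ti B$.
\end{thm}

The proof has four steps. The hypothesis gives one direction in which the
curves $\xi$ and $\ti\xi$ are ordered in the same way. The dynamics turns this
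direction into all directions, and this forces the curves to be similar.

\parag{1. Matching directions.}
Let $S^1$ be the unit circle. Let $\cR$ be the set of
$(a,\ti a)\in S^1\times S^1$ such that, for all $s_1,s_2\in\R$,
\begin{equation}\label{eq_order}
\ip\big(a(\xi(s_1)-\xi(s_2))\big)>0\quad\Longrightarrow\quad
\ip\big(\ti a(\ti\xi(s_1)-\ti\xi(s_2))\big)\ge0 .
\end{equation}
This set is closed. It is not empty: by Proposition \ref{prop_zoom} it contains
$(A/|A|,\pm\ti A/|\ti A|)$, where the sign is that of the monotone function.

For $n\in\Z$ we have $L(\xi(n+s))=L(\xi(s))$. So for small $s$ we have
$\xi(n+s)=T_n(\xi(s))$, where $T_n$ is the branch of $L^{-1}\circ L$ sending
$0$ to $\xi(n)$. Note that $T_n'(0)=1/L'(\xi(n))$, and that
$$
\Lambda^m\big(\xi(n+s/D^m)-\xi(n)\big)\longrightarrow T_n'(0)\,\xi(s)
\qquad(m\to\infty).
$$
The same holds for $\ti\xi$. Put $u_n:=T_n'(0)/|T_n'(0)|$, and define
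$\ti u_n$ likewise. Apply \eqref{eq_order} to the points $n+s_1/D^m$ and
$n+s_2/D^m$, and let $m\to\infty$. We see that $\cR$ is invariant under
multiplication by $(u_n,\ti u_n)$. A closed subsemigroup of a compact group is
a subgroup. Hence $\cR$ is invariant under the closed subgroup
$\Gamma\subset S^1\times S^1$ generated by these pairs.

\parag{2. There are infinitely many directions.}
We claim that the first projection of $\Gamma$ is infinite. Suppose not.
Differentiate $L(\Lambda^jz)=P^j(L(z))$ at $\xi(s)$ and at $\xi(s+1)$, for
small $s$ of the form $n/D^j$. This gives
$$
T_1'(\xi(s))=\frac{L'(\xi(s))}{L'(\xi(s+1))}
=\frac{L'(\xi(n))}{L'(\xi(n+D^j))}.
$$
So $\arg T_1'(\xi(s))$ takes finitely many values on a dense set of small $s$,
and is therefore constant. If $T_1'$ were not constant, a subarc of $\xi$ would
lie in a smooth level curve of $\arg T_1'$. This is impossible. Thus $T_1$ is
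affine and $L\circ T_1=L$ on $\C$. By uniqueness of path lifting,
$T_1(\xi(s))=\xi(s+1)$ for all $s\in\R$.

Now $L(\xi(-\theta))=\beta$ and $-D\theta=-\theta-(d-1)$. Hence the affine map
$S(z):=T_1^{\,d-1}(\Lambda z)$ fixes $\xi(-\theta)$. It satisfies
$L\circ S=P\circ L$, and $L$ is univalent near $\xi(-\theta)$. So $P$ is
linearizable at its parabolic point, a contradiction.

\parag{3. The curves are similar.}
By Step 2, $\Gamma$ contains a circle $\{(z^p,z^q):|z|=1\}$ with integers
$p\neq0$ and $q$. Fix $(a,\ti a)\in\cR$. For $s_1\ne s_2$ put
$$
b:=a(\xi(s_1)-\xi(s_2)),\qquad \ti b:=\ti a(\ti\xi(s_1)-\ti\xi(s_2)).
$$
Both are non-zero. Applying \eqref{eq_order} to both orders of $s_1,s_2$, we
get
\begin{equation}\label{eq_trig}
\ip(bz^p)\cdot\ip(\ti bz^q)\ge0\qquad(|z|=1).
\end{equation}
If $q\ne\pm p$, the left side has mean zero, so it vanishes identically. This
forces $q=0$ and $\ti b\in\R$ for all $s_1,s_2$. Then $\ti\xi$ lies in a line,
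which is impossible.

If $q=p$, then \eqref{eq_trig} gives $\ti b/b>0$. So every triangle with
vertices on $a\xi$ has its sides parallel to those of the corresponding
triangle on $\ti a\ti\xi$. Take $\xi(0)=0$ and $\xi(1)$ as two of the vertices.
We obtain a constant $C\in\C^*$ with $\ti\xi(s)=C\xi(s)$ whenever $\xi(s)$ is
off the line through these two points. Such $s$ are dense, so $\ti\xi=C\xi$. If
$q=-p$, the same argument gives $\ti\xi=C\,\overline{\xi}$.

Since $\psi(L(\xi(s)))=\ti L(\ti\xi(s))$, the map $\psi$ extends near each point
of $J$ to a conformal map in the first case, and to an anticonformal map in the
second. The second case cannot occur. Indeed $B$ and $\ti B$ fill the angle
$2\pi$ at the parabolic points. So an anticonformal extension near $\beta$
would send $B$ into $\ti B$, and $\psi$ would reverse the orientation of $J$.

By the identity theorem, the local extensions glue to a conformal map $\Xi$
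from a neighborhood of $J$ onto a neighborhood of $\ti J$. It conjugates $P$ to
$\ti P$ and sends the inner side of $J$ to the inner side of $\ti J$.

\parag{4. Extension to the basin.}
Map $B$ and $\ti B$ conformally onto the upper half plane, sending the
parabolic points to $\infty$. Then $P$ and $\ti P$ become real rational maps
$R$ and $\ti R$, increasing between their poles. By reflection, $\Xi$ becomes
an analytic diffeomorphism $g$ of $\R\cup\{\infty\}$ with $g(\infty)=\infty$ and
$g\circ R=\ti R\circ g$. In particular $R(x)$ and $\ti R(x)$ are both of the
form $\lambda x+O(1)$ at infinity, with the same $\lambda>0$.

For $v\in\R$ the residue theorem gives $\sum_{R(x)=v}1/R'(x)=1/\lambda$, and
likewise for $\ti R$. Differentiating the conjugacy and summing over the
preimages of $v$, we get
$$
g'(v)=\sum_{R(x)=v}\frac{\lambda}{R'(x)}\;g'(x).
$$
This is an average with positive weights. The function $g'$ has a finite limit
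at $\infty$. If it were not constant, it would attain its maximum or its
minimum at some $v\in\R$. It would then take the same value at all iterated
preimages of $v$, which are dense. This is a contradiction. So $g$ is affine,
and $\Xi$ extends to a conformal map from $B$ onto $\ti B$. \QED

\section{From a conformal conjugacy to a rotation}\label{sec_5}
In this section we finish the proofs of the theorems. The following statement,
together with Theorem \ref{thm_conformal}, gives Theorem \ref{thm_3}(3), since
distinct parabolic arcs are disjoint.

\begin{thm}\label{thm_rotation}
If $\Xi$ is as in Theorem \ref{thm_conformal}, then $\ti c=\omega c$ with
$\omega^{d+1}=1$.
\end{thm}

\parag{Proof. (1) An algebraic curve.}
By Theorem \ref{thm_inou}, there are polynomials $\varphi_1,\varphi_2$ such that
a branch of $\varphi_2\circ\varphi_1^{-1}$ is a conformal conjugacy from $P$ to
$\ti P$ near $\overline B$. This branch sends $\beta$ to $\ti\beta$ and
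preserves orientation. So it agrees with $\psi$ on $J$, and it equals $\Xi$.

Thus the graph of $\Xi$ lies in an irreducible curve $X\subset\C^2$ with a
polynomial parametrization. The normalization of such a curve is $\C$, so we
may assume that $(\varphi_1,\varphi_2):\C\to X$ is the normalization. The map
$(P,\ti P)$ preserves $X$. It lifts to a polynomial $G$ with
$\varphi_1\circ G=P\circ\varphi_1$.

Let $\zeta:=e^{2\pi i/d}$. Since $F(\zeta z)=F(z)$, we have
$\zeta\gamma(t)=\gamma(t+1/d)$, and the same holds for $\ti\gamma$. Hence
$\Xi(\zeta z)=\zeta\,\Xi(z)$. In particular $\Xi(0)=0$, and multiplication by
$\zeta$ preserves $X$. It lifts to an automorphism of $\C$ which fixes the point
corresponding to the graph of $\Xi$ at $(0,0)$. Take this point as the origin.
As $\varphi_1'(0)\ne0$, the lift is $u\mapsto\zeta u$. Therefore
\begin{equation}\label{eq_sym}
\varphi_1(\zeta u)=\zeta\varphi_1(u),\qquad \deg\varphi_1\equiv1 \bmod d .
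\end{equation}

\parag{(2) The curve is a line.}
Let $V$ be the set of finite critical values of $\varphi_1$. We claim that if
$P^n(z)\in V$ and $(P^n)'(z)\ne0$, then $z\in V$. By \eqref{eq_sym}, the degrees
of $P^n$ and $\varphi_1$ are coprime. So the curve
$\{(z,u):P^n(z)=\varphi_1(u)\}$ is irreducible, and the proper map
$v\mapsto(\varphi_1(v),G^n(v))$ is onto this curve. Choose a critical point $u$
of $\varphi_1$ with $\varphi_1(u)=P^n(z)$, and then $v$ with $\varphi_1(v)=z$
and $G^n(v)=u$. Differentiating $\varphi_1\circ G^n=P^n\circ\varphi_1$ at $v$
gives $\varphi_1'(v)=0$. This proves the claim.

Suppose that $V\neq\emptyset$. Since $\zeta V=V$ and $c\neq0$, there is $b\in V$
with $b\ne c$. The orbit of $c$ is infinite, so $f_c^l(c)=b$ holds for at most
one $l$, and then $l\ge1$. Among the $d^N$ solutions of $f_c^N(z)=b$, counted
with multiplicity, at most $d^{N-1}$ therefore pass through $c$. The others are
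simple. For $N=2kn$ they all belong to $V$ by the claim. This is absurd for
large $n$.

Hence $\deg\varphi_1=1$. In the same way $\deg\varphi_2=1$. So $\Xi(z)=az$ for
some $a\in\C^*$, and this map conjugates the polynomials $P$ and $\ti P$.

\parag{(3) The rotation.}
Let $K$ and $\ti K$ be the filled Julia sets of $f_c$ and $f_{\ti c}$. Then
$\ti K=aK$, and $|a|=1$ because both sets have capacity one. Applying
$f_{\ti c}$, we get $\ti K=\bar a^{\,d}(K-c)+\ti c$. Both $K$ and $\ti K$ are
invariant under $\zeta$, so their smallest enclosing disks are centered at $0$.
Comparing centers, we find
$$
\ti c=\omega c,\qquad \ti K=\omega K,\qquad\text{where }\omega:=\bar a^{\,d}.
$$
Repeat this argument with $\omega$ in place of $a$. It gives
$\ti c=\bar\omega^{\,d}c$. Since $c\ne0$, we conclude that $\omega^{d+1}=1$.
\QED

\parag{Proof of Theorem \ref{thm_2}.}
Set $\Sigma:=c(E([1,D]))$. By Theorem \ref{thm_3}(1), this is a non-degenerate
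compact subarc. Suppose that $\Theta$ is continuous at every point of $c(U)$,
for some open interval $U\subset E([1,D])$.

Let $t\in\cT$ with $E(t)\in U$. Apply Theorem \ref{thm_3}(2) with
$\ti c_j=\Theta(c_j)$. It shows that $\Theta(c(E(t)))$ lies on a parabolic arc of
$\partial\ti H$, at the height given by the profile of that arc at $t$. These
values $E(t)$ are dense in $U$, so $\Theta(c(U))\subset\partial\ti H$.

Fix one such angle $t_0$, and shrink $U$ around $E(t_0)$ so that
$\Theta(c(U))$ lies in a single arc $\ti\cC$. Write
$\Theta(c(h))=\ti c(\eta(h))$. The function $\eta$ is continuous and injective,
hence monotone. Near $t_0$ we have $\ti E=\eta\circ E$ on $\cT$, and thus
everywhere by continuity. By Theorem \ref{thm_3}(3), $\ti\cC=\omega\cC$. A
parabolic arc bounds only one component of its own period, so
$\ti H=\omega H$. This contradicts the hypothesis. \QED

\parag{Proof of Theorem \ref{thm_1}.}
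A rotation is a combinatorial homeomorphism. The converse follows from Theorem
\ref{thm_2}. \QED

\appendix
\section{Appendix}
In this section we state the known results used above.

\subsection{Parabolic arcs}
The following facts are taken from \cite{MNS} and \cite{HS}. Fix an odd $k$.
Consider the parameters for which $f_c$ has a parabolic cycle of period $k$ with
one petal at each point. This set has finitely many connected components, the
\textit{parabolic arcs} of period $k$. The height of the critical point maps
each of them homeomorphically onto $\R$.

The boundary of a hyperbolic component of period $k$ is a Jordan curve made of
$d+1$ such arcs and $d+1$ cusps. Each arc bounds exactly one component of
period $k$. Along each arc, the fixed point index of $f_c^{2k}$ at the parabolic
points is real, and it tends to $+\infty$ at both ends.

We also use a general property of horn maps \cite{BE}. The horn map of a
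polynomial is a ramified covering over the attracting cylinder, and its critical
values are projections of critical orbits.

\subsection{Baby multicorns}
The set $\M(H)$ is the renormalization locus of the center of $H$; see
\cite{IM1}, which builds on \cite{IK}. It contains $\overline H$. We use only
the following two properties.
\begin{itemize}
\item Every point of $\M(H)$ has a neighborhood $N$ carrying a continuous family
of anti-polynomial-like restrictions $F_c=f_c^k:U'_c\to U_c$ of degree $d$ with
$0\in U_c'$. The set $\M(H)\cap N$ consists of those $c\in N$ for which the
orbit of $0$ under $F_c$ stays in $U'_c$.
\item For $c\in\M(H)$, the map $F_c$ has a non-repelling fixed point if and only
if $c\in\overline H$.
\end{itemize}
The next statement is the compactness lemma of Douady and Hubbard
\cite[Chapter II, \S7]{DH}, whose proof is the same for antiholomorphic maps.

\begin{prop}\label{prop_compact}
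Let $c_j\to c_*$ in $\M(H)$ and $\ti c_j\to\ti c_*$ in $\M(\ti H)$. Suppose that
$F_{c_j}$ and $\ti F_{\ti c_j}$ are hybrid equivalent. Then there are uniformly
quasiconformal hybrid conjugacies between them, defined on a fixed neighborhood
of the filled Julia set of $F_{c_*}$. A subsequence converges uniformly to a
quasiconformal conjugacy from $F_{c_*}$ to $\ti F_{\ti c_*}$.
\end{prop}

\subsection{Transit through the gate}
If $c\notin\overline H$ is close to a parabolic arc, the parabolic point splits
into two fixed points of $P_c$ which are exchanged by $F_c$. Orbits pass between
them, and the perturbed Fatou coordinates converge as $c$ tends to the arc
\cite{Do,Sh}. The transit preserves heights \cite{HS}; see also \cite{IM0}. We
use these results in the following form.

\begin{prop}\label{prop_transit}
Let $c_*\in\cC$. There are a neighborhood $N$ of $c_*$, continuous functions
$\hat h:N-H\to\R$ and $\tau:N-\overline H\to\R$, and holomorphic maps $\Psi_c$
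depending continuously on $c\in N-H$, with the following properties.
\begin{enumerate}[\rm (1)]
\item If $c=c(h)\in\cC$, then $\hat h(c)=h$ and $\Psi_c$ is a normalized
repelling parametrization. Moreover $\tau(c)\to+\infty$ as $c\to\cC$.
\item Let $Q\subset\C$ be compact. If $c\notin\overline H$ is close enough to
$c_*$, then $\Psi_c$ is defined on $Q$, and
$$
P_c^n(0)=\Psi_c\big(n-\tau(c)+i\hat h(c)\big)
$$
whenever $n-\tau(c)+i\hat h(c)\in Q$.
\item If $c_j\notin\overline H$, $c_j\to c_*$, $m_j\to\infty$ and
$m_j-\tau(c_j)\to-\infty$, then $P_{c_j}^{m_j}(0)$ tends to the parabolic point
$\beta$ of $c_*$.
\end{enumerate}
\end{prop}

\subsection{Extension of analytic conjugacies}
\begin{thm}[Inou \cite{In1}]\label{thm_inou}
Let $P_1$ and $P_2$ be polynomials with conformally conjugate polynomial-like
restrictions of degree at least two. Then there are polynomials $G$, $\varphi_1$
and $\varphi_2$ with $\varphi_i\circ G=P_i\circ\varphi_i$. Moreover, $G$ has a
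polynomial-like restriction which is conformally conjugated by $\varphi_i$ to
that of $P_i$ near the filled Julia sets.
\end{thm}

\end{document}
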